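# Linear duality for stochastic target games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a duality theorem for stochastic target games with an arbitrary closed target, in which both players act on the drift and the volatility of the whole state. No convexity, nondegeneracy or invertibility is assumed. The controller can reach the target almost surely, using an arbitrarily small reserve, exactly when certain linear Fokker–Planck systems are solvable. Otherwise a smooth solution of a system of linear inequalities certifies that he cannot. Under a Lipschitz condition on the tangential controls, this duality identifies the almost sure value of the game without reserve and gives the dynamic programming principle, even though comparison may fail. As applications, we write the value of a zero-sum stochastic differential game as a linear program, and we represent every translation invariant level set equation of linear growth by a target game.

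## 1. Introduction

We will prove a duality theorem for games in which a controller must steer a diffusion into a closed set with probability one, whatever an opponent (nature) does. The Hamiltonian of such a game is in general discontinuous and neither convex nor concave. Nevertheless, the winning positions are described exactly by linear conditions on measures, and the losing positions by linear inequalities for smooth functions.

Stochastic target problems are due to Soner and Touzi [24]. Games with a loss constraint in expectation were studied by Bouchard, Moreau and Nutz [7], and games with an almost sure constraint by Bouchard and Nutz [8]. Bayraktar and Li [5] removed the concavity assumption of [8] using the stochastic Perron method [6]. In [5, 8] the controller acts on one scalar coordinate, whose volatility is an invertible function of his control. His action is then determined by the gradient of the value function. The resulting equation is convex in the Hessian, and both proofs use its comparison principle. None of these features is available for a general target game.

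For one player, linear duality goes back to Fleming and Vermes [17] and Vinter [26], among others. Its dual variables are smooth sub-solutions, which do not suffice for games (Remark 4.1). We know of no exact linear formulation of games in continuous time, even in the deterministic case. The representations of curvature flows by target problems [9, 25] also involve one player, and therefore concern operators that are concave in the Hessian. Kohn and Serfaty [21] reach nonconvex equations through limits of discrete games.

There are two main difficulties. The first is to find the dual variables. We take one nonnegative function for each action of nature and couple these functions through their sum. Perron's method can then be run with sums in place of maxima, which preserves smoothness. The coupling amounts to letting nature switch at random. Randomization replaces a supremum in [15, 20], and convex encodings of finite stochastic games appear in [1].

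The second difficulty is to win with probability one, since measurable selection of strategies is not available [8]. We first stay near a suitable closed set with probability one half, by adapting the viability argument of [11] and pasting local strategies as in [23]. We then restart after each failure with summable tolerances.

Our results are the following:

- We characterize the winning set of a general target game by a linear alternative (Theorem 3.1). Outside this set, finitely many deterministic scenarios suffice to defeat every strategy.
- Under Assumption 2.2, we obtain a dual formula and the dynamic programming principle for the almost sure value, in the strong formulation of [5, 8] (Theorem 3.2 and Corollary 3.1). Without some such assumption, this value is not determined by the generators of the state process (Example 4.2).
- We give a linear program for the solution of an Isaacs equation (Theorem 4.1) and a target game for nonconvex geometric flows (Theorem 4.2).

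The controller's action set is compact throughout. Problems with unbounded controls, such as those of [7], are therefore not covered in general, although the equation of [5] is covered for Lipschitz payoffs. Our linear programs are infinite dimensional, and we make no claim about their numerical complexity.

Section 2 introduces the game and the dual objects. Section 3 proves the main results, and Section 4 contains applications and examples. The proof of one lemma and the results quoted from viscosity theory are in the Appendix.

## 2. Statement of the problem

### 2.1. The game and its value function

Put $\mathcal D=[0,T]\times\mathbb R^n$ and $\mathcal D_{<T}=[0,T)\times\mathbb R^n$. For $K\subset\mathcal D$, let $K_s=\{z:(s,z)\in K\}$. Neighborhoods and balls are taken relative to $\mathcal D$, and matrices carry the Frobenius norm. Let $W$ be a $d$-dimensional Brownian motion, and let $(\mathcal F^t_s)$ be the augmented filtration of its increments after time $t$.

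The action sets are a nonempty compact set $U$ and a nonempty closed set $A$ in Euclidean spaces. Fix $a_*\in A$ and put $A_k=\{a\in A:|a-a_*|\le k\}$ for $k\ge0$. Let $\mathcal U^t$ be the set of predictable $U$-valued processes, and $\mathcal A^t$ the set of bounded predictable $A$-valued processes. A *scenario* is a deterministic step function in $\mathcal A^t$. The state solves
$$dZ(s)=\mu(s,Z(s),u_s,\alpha_s)\,ds+\sigma(s,Z(s),u_s,\alpha_s)\,dW_s,\qquad Z(t)=z.\tag{2.1}$$

The following assumption is in force throughout.

**Assumption 2.1.** On each $\mathcal D\times U\times A_k$, the maps $\mu$ and $\sigma$ are bounded, uniformly continuous, and Lipschitz in $z$ uniformly in the other variables.

As in [5, 8], a *strategy* is a map $\mathfrak u:\mathcal A^t\to\mathcal U^t$ such that, for all $s,\alpha,\alpha'$, we have $\mathfrak u[\alpha]=\mathfrak u[\alpha']$ on $[t,s]$ almost surely on the event where $\alpha=\alpha'$ on $[t,s]$. We write $\mathfrak U(t)$ for the set of strategies and $Z^{\mathfrak u,\alpha}_{t,z}$ for the state. For a bounded, uniformly continuous function $g$, the value function is
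$$v(t,z)=\inf\bigl\{c:\ \exists\,\mathfrak u\in\mathfrak U(t)\ \text{ with }\ g\bigl(Z^{\mathfrak u,\alpha}_{t,z}(T)\bigr)\le c\ \text{ a.s. for all }\alpha\in\mathcal A^t\bigr\}.\tag{2.2}$$

Exact attainment of a closed target is delicate even without noise; see [19]. For general targets we therefore allow a small reserve.

**Definition 2.1.** A *strategy with reserve $\varepsilon$* consists of $\mathfrak u\in\mathfrak U(t)$ and a map $\alpha\mapsto R[\alpha]$ that is nonanticipating in the same sense. Each $R[\alpha]$ is an adapted, right-continuous, piecewise constant $\mathbb R^n$-valued process that starts from $0$ and has total variation at most $\varepsilon$. The term $dR[\alpha]$ is added to (2.1).

The strategies that we construct have a simple form. A *response* is a Borel map $\beta:A\to U$.

**Definition 2.2.** A *feedback rule*, started at a stopping time $\tau$, produces times $\tau=\theta_0\le\theta_1\le\cdots$ and responses $\beta_j$ from a fixed countable list, and plays $u_s=\beta_j(\alpha_s)$ on $(\theta_j,\theta_{j+1}]$. We require that:

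1. $\beta_j$ is a Borel function of the path of $(r,Z(r))$ on $[\tau,\theta_j]$;
2. whether $\theta_{j+1}\le s$ is a Borel function of this path on $[\tau,s]$;
3. for every $\alpha$, almost surely $\theta_j=T$ for large $j$.

The state equation is solved successively on these intervals. By pathwise uniqueness, $\alpha$ and $\alpha'$ produce the same state as long as $\int\mathbf 1_{\{\alpha\ne\alpha'\}}ds$ vanishes. Hence a feedback rule started at $t$ is a strategy.

The same holds for a strategy followed by a feedback rule from a *nonanticipating family* $\{\theta^\alpha\}$ of stopping times. This term means that, almost surely on the event where $\alpha=\alpha'$ on $[t,s]$, the times $\theta^\alpha$ and $\theta^{\alpha'}$ either coincide or both exceed $s$.

### 2.2. The Isaacs equation

For smooth $\varphi$, let
$$\mathcal L^{u,a}\varphi=\varphi_t+\mu(\cdot,u,a)\cdot D\varphi+\tfrac12\operatorname{Tr}[\sigma\sigma^\top(\cdot,u,a)D^2\varphi].$$
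We will often use the chain rule
$$\mathcal L^{u,a}(\chi\circ\varphi)=\chi'(\varphi)\,\mathcal L^{u,a}\varphi+\tfrac12\chi''(\varphi)\,|\sigma^\top D\varphi|^2.\tag{2.3}$$
The tangential controls and the Hamiltonian are
$$\mathcal N(t,z,p,a)=\{u\in U:\sigma(t,z,u,a)^\top p=0\},$$
$$H(t,z,p,M)=\sup_{a\in A}\ \min_{u\in\mathcal N(t,z,p,a)}\bigl\{\mu\cdot p+\tfrac12\operatorname{Tr}[\sigma\sigma^\top M]\bigr\},\qquad\min\varnothing=+\infty.$$
A lower semi-continuous (LSC) function $w:\mathcal D\to\mathbb R$ is a *super-solution* if
$$\varphi_t+H(\cdot,D\varphi,D^2\varphi)\le0\tag{2.4}$$
at every local minimum of $w-\varphi$ in $\mathcal D_{<T}$, for every smooth $\varphi$.

**Definition 2.3.** A closed set $K\subset\mathcal D$ is *discriminating* if, whenever $\varphi$ is smooth and $\varphi|_K$ has a local maximum at $\zeta\in\mathcal D_{<T}$,
$$\min_{u\in U}\mathcal L^{u,a}\varphi(\zeta)\le0\qquad\text{for all }a\in A.$$

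For one player this is the viability condition of [3]. For $\sigma=0$ it corresponds to the stable bridges of [22] and the discriminating domains of [12].

### 2.3. Certificates and flows

**Definition 2.4.** Let $\mathcal C$ be the set of families $\phi=(\phi_a)_{a\in A}$ of nonnegative functions in $C_c^\infty(\mathcal D)$, all but finitely many of them zero, such that
$$\mathcal L^{u,a}\phi_a+\bar\phi\ge0\quad\text{on }\mathcal D\text{ for all }(u,a),\qquad\text{where }\bar\phi:=\sum_{b\in A}\phi_b.\tag{2.5}$$
We call $\phi\in\mathcal C$ a *certificate* for a closed set $G$ if the support of $\bar\phi(T,\cdot)$ is disjoint from $G$.

The certificates for $G$ form a convex cone. To interpret (2.5), let nature move among the $N$ actions that carry $\phi$ as an independent Markov chain with unit rates. Then $e^{Ns}\phi_{\alpha_s}(s,Z(s))$ is a sub-martingale whatever the controller does. The adjoint objects are the following.

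**Definition 2.5.** Let $A'\subset A$ be finite and nonempty. An *$A'$-flow from $(t,z)$ to $G$* is a family of finite nonnegative measures $m_a$ on $[t,T]\times\mathbb R^n\times U$ and $\nu_a$ on $G$, indexed by $a\in A'$, such that
$$\int\varphi(T,\cdot)\,d\nu_a=\varphi(t,z)+\int\mathcal L^{u,a}\varphi\,dm_a+\sum_{b\in A'}\int\varphi\,dm_b\tag{2.6}$$
for all $a\in A'$ and $\varphi\in C_c^\infty(\mathcal D)$.

### 2.4. An additional assumption, and when it holds

The next assumption is used only to dispense with the reserve.

**Assumption 2.2.** There is a constant $L$ such that, for all $t,z,z',p,a$ and all $u'\in\mathcal N(t,z',p,a)$, some $u\in\mathcal N(t,z,p,a)$ satisfies
$$|\mu(t,z,u,a)-\mu(t,z',u',a)|+|\sigma(t,z,u,a)-\sigma(t,z',u',a)|\le L|z-z'|.$$

The sets $\mathcal N$ may be empty and may depend discontinuously on $p$.

Suppose that the Lipschitz constant in Assumption 2.1 does not depend on $k$. Then Assumption 2.2 holds, with $u=u'$, whenever the range of $\sigma(t,z,u,a)$ does not depend on $z$. This covers all translation invariant games. It also covers the large investor model
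$$dX=\mu_X\,ds+\sigma_X\,dW,\qquad dY=\mu_Y\,ds+u^\top\sigma_X\,dW,$$
with $\sigma_X$ invertible, since the range is then $\{(\xi,u\cdot\xi):\xi\in\mathbb R^d\}$. Here all coefficients may depend on $(s,X,Y,u,\alpha)$, and $U$ may be any compact set of positions, for instance a finite one.

## 3. The main results and their proofs

We begin with four lemmas. The first relates super-solutions to discriminating sets; for one player, compare [2].

**Lemma 3.1.**

1. If $K$ is discriminating and $\varphi|_K$ has a local maximum at $\zeta\in\mathcal D_{<T}$, then (2.4) holds at $\zeta$.
2. An LSC function $w:\mathcal D\to\mathbb R$ is a super-solution if and only if every set $\{w\le c\}$ is discriminating.

*Proof.* (1) Fix $a$ and apply Definition 2.3 to $e^{j\varphi}$. By (2.3), there are $u_j\in U$ with
$$\mathcal L^{u_j,a}\varphi(\zeta)+\tfrac j2|\sigma(\zeta,u_j,a)^\top D\varphi(\zeta)|^2\le0.$$
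Any limit point $u$ of $(u_j)$ is tangential and satisfies $\mathcal L^{u,a}\varphi(\zeta)\le0$.

(2) If $w-\varphi$ has a local minimum at $\zeta$, then $\varphi$ has a local maximum on $\{w\le w(\zeta)\}$ there. The "if" part thus follows from (1).

Conversely, let $w$ be a super-solution, and let $\varphi$ have a local maximum on $K=\{w\le c\}$ at $\zeta_0\in\mathcal D_{<T}$. After subtracting $|\zeta-\zeta_0|^4$, we may assume that the maximum is strict on $K\cap B$, where $B\subset\mathcal D_{<T}$ is a closed ball around $\zeta_0$.

Put $\chi_j(r)=e^{j(r-c)}/j$, and let $\chi_j(w)-\varphi$ attain its minimum $l_j$ over $B$ at $\zeta_j$. Since $l_j\le1/j-\varphi(\zeta_0)$, we have
$$\limsup_j w(\zeta_j)\le c,\qquad\liminf_j\varphi(\zeta_j)\ge\varphi(\zeta_0).$$
Lower semi-continuity and strictness give $\zeta_j\to\zeta_0$.

For large $j$, the function $\chi_j^{-1}(\varphi+l_j)$ is smooth near $\zeta_j$ and touches $w$ from below there. The last term in (2.3) vanishes for tangential controls, so (2.4) gives $\min_u\mathcal L^{u,a}\varphi(\zeta_j)\le0$ for every $a$. Let $j\to\infty$. ∎

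**Lemma 3.2.** Let $K$ be discriminating.

1. There is $C_0$ such that $\operatorname{dist}(z,K_s)\le C_0\sqrt{s-t}$ for all $(t,z)\in K$ and $s\in[t,T]$.
2. For every $k\ge0$ and $\delta>0$ there is a feedback rule with the following property. Start it at a stopping time $\tau$ with $(\tau,Z(\tau))\in K$, and put
$$\tau'=T\wedge\inf\Bigl\{s\ge\tau:\ \sup_{\tau\le r\le s}\operatorname{dist}(Z(r),K_r)\ge\delta\Bigr\}.$$
Then $\mathbb P(\tau'<T\mid\mathcal F^t_\tau)\le\frac12$ whenever $\alpha$ takes values in $A_k$.

*Proof.* This is done in Section A.1. ∎

By part (1), for $\tau\le r\le s$,
$$\operatorname{dist}(Z(s),K_s)\le\operatorname{dist}(Z(r),K_r)+|Z(s)-Z(r)|+C_0\sqrt{s-r}.$$
The running supremum in part (2) is therefore continuous. It follows that $\tau'$ is a switching time of the kind allowed in Definition 2.2, and that for *every* $\alpha$,
$$\operatorname{dist}(Z(s),K_s)\le\delta\qquad\text{for }s\in[\tau,\tau'].\tag{3.1}$$

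The next lemma is a verification theorem that needs neither smoothness nor invertibility.

**Lemma 3.3.** Let $w$ be a super-solution that is uniformly continuous in $z$, uniformly in $t$. For $c\in\mathbb R$ and $\varepsilon>0$ there is a feedback rule which, started at any $\tau$ with $w(\tau,Z(\tau))\le c$, ensures
$$w(s,Z(s))\le c+\varepsilon\quad\text{for all }s\in[\tau,T],\quad\text{a.s., for every }\alpha.$$

*Proof.* Let $c_k=c+\varepsilon(1-2^{-k})$. The sets $K^k=\{w\le c_k\}$ are discriminating by Lemma 3.1. Choose $\delta_k>0$ such that $\operatorname{dist}(z,K^k_s)\le\delta_k$ implies $w(s,z)\le c_{k+1}$.

Put $\tau_0=\tau$. Given $(\tau_k,Z(\tau_k))\in K^k$, follow the rule of Lemma 3.2 for $(K^k,k,\delta_k)$ until $\tau_{k+1}:=\tau_k'$. By (3.1), the state stays in $K^{k+1}$ on $[\tau_k,\tau_{k+1}]$, so the construction can be continued.

A given $\alpha$ takes values in some $A_{k_0}$. For $k\ge k_0$,
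$$\mathbb P(\tau_{k+1}<T)\le\tfrac12\,\mathbb P(\tau_k<T).\tag{3.2}$$
Hence, almost surely, $\tau_k=T$ for large $k$. ∎

**Lemma 3.4.** Let Assumption 2.2 hold, and let $w$ be a bounded super-solution. Put $\kappa=2L+2L^2$ and $\gamma(t)=e^{-\kappa t}/\varepsilon$. Then
$$w^\varepsilon(t,z)=\min_{z'}\bigl\{w(t,z')+\tfrac12\gamma(t)|z-z'|^2\bigr\}$$
is a super-solution. It is Lipschitz in $z$, uniformly in $t$.

*Proof.* The minimizers lie within a bounded distance of $z$. This gives the Lipschitz property and lower semi-continuity.

Let $w^\varepsilon-\varphi$ have a local minimum at $(t_0,z_0)\in\mathcal D_{<T}$, and let $z_0'$ be a corresponding minimizer. Then
$$w(t,z')+\tfrac12\gamma(t)|z-z'|^2-\varphi(t,z)$$
has a local minimum at $(t_0,z_0,z_0')$. Write $\gamma,p,M$ for the values of $\gamma,D\varphi,D^2\varphi$ there. Minimality in $z$ gives $p=\gamma(z_0-z_0')$ and $M\le\gamma I$.

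Let $P=2\gamma(2\gamma I-M)^{-1}$ and $\hat z(z')=z_0+P(z'-z_0')$. Define
$$\tilde\varphi(t,z')=\varphi(t,\hat z(z'))-\tfrac12\gamma(t)|\hat z(z')-z'|^2.$$
Then $w-\tilde\varphi$ has a local minimum at $(t_0,z_0')$. At this point,
$$D\tilde\varphi=p,\qquad\tilde\varphi_t=\varphi_t(t_0,z_0)+\tfrac12\kappa\gamma|z_0-z_0'|^2.$$
The vector $P\eta$ maximizes $\xi\mapsto M\xi\cdot\xi-2\gamma|\xi-\eta|^2$. Hence, for all $\xi$ and $\eta$,
$$D^2\tilde\varphi\,\eta\cdot\eta=MP\eta\cdot P\eta-\gamma|P\eta-\eta|^2\ge M\xi\cdot\xi-2\gamma|\xi-\eta|^2.\tag{3.3}$$

Given $a$, choose $u'\in\mathcal N(t_0,z_0',p,a)$ with $\mathcal L^{u',a}\tilde\varphi(t_0,z_0')\le0$. Let $u\in\mathcal N(t_0,z_0,p,a)$ be given by Assumption 2.2. Applying (3.3) to the columns of the two volatility matrices, we get
$$\mathcal L^{u,a}\varphi(t_0,z_0)\le\mathcal L^{u',a}\tilde\varphi(t_0,z_0')+\gamma\bigl(L+L^2-\tfrac\kappa2\bigr)|z_0-z_0'|^2\le0.\qquad∎$$

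**Theorem 3.1 (Duality for stochastic target games).** Let $G\subset\mathbb R^n$ be closed and $(t,z)\in\mathcal D$. Under Assumption 2.1, the following are equivalent.

1. For every $\varepsilon>0$ there is a strategy with reserve $\varepsilon$ under which $Z(T)\in G$ a.s. for all $\alpha\in\mathcal A^t$.
2. For every nonempty finite set $\mathcal S$ of scenarios,
$$\inf_{\mathfrak u\in\mathfrak U(t)}\ \max_{\alpha\in\mathcal S}\ \mathbb E\bigl[1\wedge\operatorname{dist}\bigl(Z^{\mathfrak u,\alpha}_{t,z}(T),G\bigr)\bigr]=0.$$
3. For every nonempty finite $A'\subset A$ there is an $A'$-flow from $(t,z)$ to $G$.
4. Every certificate $\phi$ for $G$ satisfies $\bar\phi(t,z)=0$.
5. The point $(t,z)$ belongs to a discriminating set $K$ with $K_T\subset G$.

The set $\mathcal V(G)$ of these points is the largest discriminating set whose terminal section lies in $G$.

*Proof.* *Step 1: (1) implies (2).* Keep the process $\mathfrak u[\alpha]$ and discard the reserve. By Gronwall's inequality, $Z(T)$ changes by at most $C\varepsilon$ in $L^2$ for $\alpha\in\mathcal S$, with $C$ independent of the strategy.

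*Step 2: (2) implies (3).* If $t=T$, then $z\in G$ and we take $m_a=0$, $\nu_a=\delta_z$. Otherwise let $N=|A'|$, fix $J\ge1$, and put $h=(T-t)/J$ and $t_j=t+jh$.

A word $(a_0,\dots,a_{J-1})$ in $A'$ defines the scenario equal to $a_j$ on $(t_j,t_{j+1}]$ and to $a_0$ at $t$. Choose one strategy for which the expectation in (2) is at most $1/J$ in all these scenarios. By nonanticipativity, the state and the control on $[t,t_{j+1}]$ depend only on $(a_0,\dots,a_j)$.

For $0\le j\le J$, give the word $(a_0,\dots,a_j)$ the weight
$$\pi(a_0,\dots,a_j)=\prod_{i=1}^j\bigl(\mathbf 1_{\{a_i=a_{i-1}\}}+h\bigr).$$
For fixed $j$ these weights sum to $N(1+Nh)^j\le Ne^{NT}$. Define
$$m^J_a=\sum_{j<J}\ \sum_{(a_0,\dots,a_j):\,a_j=a}\pi\;\mathbb E\int_{t_j}^{t_{j+1}}\delta_{(s,Z(s),u_s)}\,ds,\qquad
\nu^J_a=\sum_{(a_0,\dots,a_J):\,a_J=a}\pi\;\operatorname{Law}(Z(T)).$$
In each term, $\pi$, $Z$ and $u$ are those of the word in question.

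Fix $a\in A'$ and $\varphi\in C_c^\infty(\mathcal D)$, and put
$$S_j=\sum_{(a_0,\dots,a_j):\,a_j=a}\pi\;\mathbb E\,\varphi(t_j,Z(t_j)).$$
Then $S_0=\varphi(t,z)$ and $S_J=\int\varphi(T,\cdot)\,d\nu_a^J$. Since $Z(t_{j+1})$ does not depend on $a_{j+1}$,
$$S_{j+1}=\sum_{(a_0,\dots,a_j)}\pi\,\bigl(\mathbf 1_{\{a_j=a\}}+h\bigr)\,\mathbb E\,\varphi(t_{j+1},Z(t_{j+1})).$$
Apply Itô's formula to the terms with the indicator. For the other terms, boundedness of the coefficients gives
$$h\,\mathbb E\,\varphi(t_{j+1},Z(t_{j+1}))=\mathbb E\int_{t_j}^{t_{j+1}}\varphi(s,Z(s))\,ds+O(h^{3/2}),$$
uniformly in the word and the strategy. Summing over $j$ shows that $(m^J,\nu^J)$ satisfies (2.6) up to an error $O(\sqrt h)$.

The masses and second moments of these measures are bounded in $J$, so a subsequence converges weakly. The limit satisfies (2.6). Each $\nu_a$ is carried by $G$, because
$$\int1\wedge\operatorname{dist}(\cdot,G)\,d\nu^J_a\le Ne^{NT}/J.$$

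*Step 3: (3) implies (4).* Let $A'$ contain every $a$ with $\phi_a\ne0$. Take $\varphi=\phi_a$ in (2.6) and sum over $a$. This gives
$$0=\bar\phi(t,z)+\sum_{a\in A'}\int(\mathcal L^{u,a}\phi_a+\bar\phi)\,dm_a\ge\bar\phi(t,z).$$

*Step 4: (4) implies (5).* Let $K$ be the set of all points satisfying (4). It is closed. We will show that it is discriminating and that $K_T\subset G$.

*Step 4.1. Enlarging a certificate.* Let $a\in A$, and let $\psi\in C_c^\infty(\mathcal D)$ be nonnegative, with the support of $\psi(T,\cdot)$ disjoint from $G$. Suppose that $\min_u\mathcal L^{u,a}\psi\ge0$ outside a compact set $Q\subset\mathcal D_{<T}\setminus K$. We claim that $\psi=0$ on $K$.

By compactness, a finite sum $\phi$ of certificates satisfies $\bar\phi>0$ on $Q$. The family $\phi'=e^t\phi$ is again a certificate, since
$$\mathcal L^{u,b}\phi'_b+\bar\phi'=e^t\bigl(\mathcal L^{u,b}\phi_b+\bar\phi+\phi_b\bigr).$$
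For $b=a$ this expression is strictly positive on $Q\times U$. This is clear where $\phi_a>0$. Where $\phi_a=0$, the function $\phi_a$ has a minimum at a time before $T$. There $\mathcal L^{u,a}\phi_a\ge0$, and the term $\bar\phi$ is positive.

Consequently, for large $\lambda$,
$$\mathcal L^{u,a}(\lambda\phi_a'+\psi)+\lambda\bar\phi'\ge0\qquad\text{on }Q\times U.$$
Outside $Q$ this inequality holds by assumption. Adding $\psi$ to the component $a$ of $\lambda\phi'$ only improves the inequalities for the other components. We have obtained a certificate whose sum dominates $\psi$, which proves the claim.

For the next two steps, fix a smooth, convex, nondecreasing $\chi\ge0$ with $\{\chi>0\}=(0,\infty)$.

*Step 4.2. The interior property.* Suppose that $\varphi|_K$ has a local maximum at $\zeta_0\in\mathcal D_{<T}$, and that $\min_u\mathcal L^{u,a}\varphi(\zeta_0)>0$ for some $a$. Subtract $\varphi(\zeta_0)+|\zeta-\zeta_0|^4$ from $\varphi$. There is then a closed ball $B\subset\mathcal D_{<T}$, of center $\zeta_0$ and radius $2r$, such that
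$$\min_u\mathcal L^{u,a}\varphi>0\ \text{ on }B,\qquad\varphi\le-|\zeta-\zeta_0|^4\ \text{ on }K\cap B.$$
Let $\rho\ge0$ be a smooth cutoff supported in $B$ and equal to $1$ on the concentric ball of radius $r$. Put
$$\psi=\rho\,\chi(\varphi+r^4/2),\qquad Q=\{\zeta\in B:\ |\zeta-\zeta_0|\ge r,\ \varphi(\zeta)\ge-r^4/2\}.$$
The set $Q$ is compact and disjoint from $K$. A point outside $Q$ either lies in the open ball of radius $r$, where $\min_u\mathcal L^{u,a}\psi\ge0$ by (2.3), or has a neighborhood on which $\psi$ vanishes. Step 4.1 gives $\psi(\zeta_0)=0$. This contradicts $\chi(r^4/2)>0$.

*Step 4.3. The terminal condition.* Let $z_0\notin G$ and $0<r<\operatorname{dist}(z_0,G)$. Put
$$\psi(t,z)=\chi\bigl(r^2-|z-z_0|^2-C(T-t)\bigr).$$
For large $C$, (2.3) gives $\min_u\mathcal L^{u,a_*}\psi\ge0$ on $\mathcal D$. Step 4.1 with $Q=\varnothing$ shows that $(T,z_0)\notin K$.

*Step 5: (5) implies (1).* Put $\tau_0=t$ and $\delta_k=\varepsilon2^{-k-1}$. Given $(\tau_k,Z(\tau_k))\in K$ with $\tau_k<T$, follow the rule of Lemma 3.2 for $(K,k,\delta_k)$ until $\tau_{k+1}:=\tau_k'$. At that time, use the reserve to move the state to a nearest point of $K_{\tau_{k+1}}$. Taking the lexicographically smallest such point makes this choice Borel.

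By (3.1), the corrections have total size at most $\varepsilon$. As in (3.2), almost surely $\tau_k=T$ for some $k$. Hence $Z(T)\in K_T\subset G$.

The last assertion of the theorem follows from Step 4 and the equivalence of (4) and (5). ∎

We now turn to the value (2.2), for which no reserve is allowed. Define the dual value by
$$v^\circ(t,z)=\sup\Bigl\{\min_{\operatorname{supp}\bar\phi(T,\cdot)}g\ :\ \phi\in\mathcal C,\ \bar\phi(t,z)>0\Bigr\}.$$

**Theorem 3.2 (The almost sure value).** Under Assumptions 2.1 and 2.2, we have $v=v^\circ$. This function is uniformly continuous in $z$, uniformly in $t$, and it is the smallest super-solution that dominates $g$ at time $T$.

*Proof.* *Step 1: Identification of $v^\circ$.* Since supports are compact, $v^\circ(t,z)>c$ holds exactly when some certificate for $\{g\le c\}$ satisfies $\bar\phi(t,z)>0$. Thus
$$\{v^\circ\le c\}=\mathcal V(\{g\le c\})\qquad\text{for all }c.\tag{3.4}$$
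Condition (2) of Theorem 3.1 gives $\inf g\le v^\circ\le v\le\sup g$. By (3.4) and Lemma 3.1, $v^\circ$ is a super-solution with $v^\circ(T,\cdot)\ge g$.

If $w$ is another such function, then $\{w\le c\}$ is discriminating and its terminal section lies in $\{g\le c\}$. It is therefore contained in $\{v^\circ\le c\}$, and $v^\circ\le w$.

*Step 2: Continuity.* Apply Lemma 3.4 to $w=v^\circ$. Since $g$ is bounded and uniformly continuous, $w^\varepsilon(T,\cdot)\ge g-\omega(\varepsilon)$ with $\omega(\varepsilon)\to0$. Minimality gives
$$w^\varepsilon\le v^\circ\le w^\varepsilon+\omega(\varepsilon).$$
So $v^\circ$ is uniformly continuous in $z$, uniformly in $t$.

*Step 3: Verification.* Lemma 3.3 provides a strategy under which
$$g(Z(T))\le v^\circ(T,Z(T))\le v^\circ(t,z)+\varepsilon\quad\text{a.s. for every }\alpha.$$
Hence $v\le v^\circ$. ∎

Dynamic programming is a consequence of this theorem.

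**Corollary 3.1 (Dynamic programming principle).** Let Assumptions 2.1 and 2.2 hold.

- **DPP 1.** If $c>v(t,z)$, there is $\mathfrak u\in\mathfrak U(t)$ such that, for every $\alpha$, almost surely $v(s,Z^{\mathfrak u,\alpha}_{t,z}(s))\le c$ for all $s\in[t,T]$.
- **DPP 2.** If $c<v(t,z)$, then for every $\mathfrak u\in\mathfrak U(t)$ and every nonanticipating family $\{\theta^\alpha\}$ there is a scenario $\alpha$ with
$$\mathbb P\bigl(v(\theta^\alpha,Z^{\mathfrak u,\alpha}_{t,z}(\theta^\alpha))>c\bigr)>0.$$

*Proof.* DPP 1 is Lemma 3.3 for $w=v$.

Suppose that DPP 2 fails, and choose $\varepsilon>0$ with $c+\varepsilon<v(t,z)$. Follow $\mathfrak u$ until $\theta^\alpha$. Then use the rule of Lemma 3.3 if $v(\theta^\alpha,Z(\theta^\alpha))\le c$, and a constant action otherwise. This strategy reaches $\{g\le c+\varepsilon\}$ in every scenario. Theorem 3.1 and (3.4) give $v(t,z)\le c+\varepsilon$, a contradiction. ∎

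## 4. Applications and examples

### 4.1. Zero-sum games as linear programs

Let $A$ and $\Gamma$ be compact, and consider the Isaacs equation
$$w_t+\max_{a\in A}\min_{b\in\Gamma}\Bigl\{\mu_X\cdot Dw+\tfrac12\operatorname{Tr}[\sigma_X\sigma_X^\top D^2w]+f(t,x,w,\sigma_X^\top Dw,b,a)\Bigr\}=0,\qquad w(T,\cdot)=g_0.\tag{4.1}$$
We assume that:

- $\mu_X(t,x,b,a)$ and $\sigma_X(t,x,b,a)$ satisfy Assumption 2.1;
- $f(t,x,y,r,b,a)$ is uniformly Lipschitz in $(x,y,r)$, and is bounded and uniformly continuous when $r$ ranges over a bounded set;
- $g_0$ is bounded and Lipschitz.

By Theorem A.1, there is a unique bounded continuous viscosity solution $w$, and it has a Lipschitz constant $\Lambda$ in $x$. It is the lower value of a zero-sum stochastic differential game [10, 16].

Boundedness of $f$ in $y$ is no restriction for a bounded solution, since $y$ can be truncated outside the range of that solution. The equation of [5] corresponds to a singleton $\Gamma$ and $f=-\mu_Y^{\hat u}$.

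We associate with (4.1) the target game with state $z=(x,y)$, controls $u=(b,q)\in\Gamma\times\{|q|\le\Lambda\}$, target $G=\{y\ge g_0(x)\}$ and dynamics
$$dX=\mu_X\,ds+\sigma_X\,dW,\qquad dY=-f(s,X,Y,\sigma_X^\top q,b,\alpha)\,ds+q^\top\sigma_X\,dW.$$
It satisfies Assumption 2.1. We will not need Assumption 2.2.

**Theorem 4.1.** We have $\mathcal V(G)=\{(t,x,y):y\ge w(t,x)\}$, and
$$w(t,x)=\inf\bigl\{y:\ \exists\,\mathfrak u\in\mathfrak U(t)\text{ with }Y(T)\ge g_0(X(T))\text{ a.s. for all }\alpha\bigr\}.\tag{4.2}$$
Moreover, for $R>\|w\|_\infty$, the number $w(t,x)+R$ is the value of the linear program
$$\sup\Bigl\{\int_{-R}^R\rho(y)\,dy:\ \ \rho\in C[-R,R],\ \ \phi\text{ a certificate for }G,\ \ \rho\le1,\ \ \rho\le\bar\phi(t,x,\cdot)\Bigr\}.\tag{4.3}$$

*Proof.* *Step 1: The epigraph is contained in $\mathcal V(G)$.* Let $\kappa$ be the Lipschitz constant of $f$ in $y$, and put
$$\Theta(t,x,y)=\min_{\iota=\pm1}e^{\iota\kappa t}\bigl(w(t,x)-y\bigr).$$
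We check that $\Theta$ is a super-solution. Let $\varphi$ touch it from below at $(t_0,x_0,y_0)$, with $t_0<T$. Take $\iota=-1$ if $w\ge y$ at this point, and $\iota=1$ otherwise.

The function $\psi=e^{-\iota\kappa t}\varphi+y$ touches $w$ from below, as a function of $(t,x,y)$. Hence $\psi_y=0$ at the point, and $q:=D_x\psi$ satisfies $|q|\le\Lambda$. The function $\psi(t,x,y_0+q\cdot(x-x_0))$ is a test function for $w$ in (4.1). For each $a$ it yields $b$ such that, with $u=(b,q)$,
$$\mathcal L^{u,a}\psi+f(t_0,x_0,w,\sigma_X^\top q,b,a)\le0.$$
Therefore $\mathcal L^{u,a}(\psi-y)\le\kappa|w-y|$, and
$$\mathcal L^{u,a}\varphi=e^{\iota\kappa t_0}\bigl[\mathcal L^{u,a}(\psi-y)-\kappa|w-y|\bigr]\le0.$$
The gradient $D\varphi$ is a multiple of $(q,-1)$, so $u$ is tangential.

By Lemma 3.1, the epigraph $\{\Theta\le0\}$ is discriminating. Since $\Theta$ is Lipschitz in $(x,y)$, Lemma 3.3 also shows that $G$ can be reached without reserve whenever $y>w(t,x)$.

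*Step 2: The reverse inclusion.* Put $\hat w(t,x)=\inf\{y:(t,x,y)\in\mathcal V(G)\}$. Then $\hat w\le w$ by Step 1, and $\hat w\ge\inf g_0-C_0\sqrt T$ by Lemma 3.2(1). As $\mathcal V(G)$ is closed, the infimum is attained and $\hat w$ is LSC. Also $\hat w(T,\cdot)\ge g_0$.

If $\psi(t,x)$ touches $\hat w$ from below, then $\psi-y$ has a local maximum on $\mathcal V(G)$. For each $a$, Lemma 3.1(1) gives $u=(b,q)$ with
$$\sigma_X^\top q=\sigma_X^\top D\psi,\qquad\mathcal L^{u,a}(\psi-y)\le0.$$
So $\hat w$ is a super-solution of (4.1). Theorem A.1 gives $\hat w\ge w$ for $t>0$. By Lemma 3.2(1), each point of $\mathcal V(G)$ at time $0$ is a limit of its points at positive times. The inclusion therefore holds on all of $\mathcal D$.

*Step 3: The formulas.* Formula (4.2) follows from Step 1 and condition (2) of Theorem 3.1.

Every $\rho$ that is admissible in (4.3) satisfies $\rho\le\mathbf 1_{\{y<w(t,x)\}}$. Conversely, by compactness, a multiple of a finite sum of certificates satisfies $\bar\phi(t,x,\cdot)\ge1$ on $[-R,w(t,x)-\varepsilon]$. Take $\rho=1\wedge\bar\phi(t,x,\cdot)$ and let $\varepsilon\to0$. ∎

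**Remark 4.1.** Smooth sub-solutions of (4.1) itself cannot replace certificates. Consider $w_t+|w_x|=0$ with a nonconstant periodic $g_0$. For a periodic classical sub-solution $\varphi$, the map $t\mapsto\min_x\varphi(t,x)$ is nondecreasing, so it never exceeds $\min g_0$. However, $w(t,\cdot)=\max g_0$ once $T-t$ exceeds a period.

### 4.2. Nonconvex geometric flows

Let $F(p,M)$ be continuous for $p\ne0$ and nondecreasing in the symmetric matrix $M$. Suppose that
$$F(\lambda p,\lambda M+r\,p\otimes p)=\lambda F(p,M)\quad(\lambda>0,\ r\in\mathbb R),\qquad|F(p,M)|\le C(|p|+|M|).\tag{4.4}$$
We impose no convexity and no modulus of continuity. The level set equation is
$$w_t+F(Dw,D^2w)=0,\qquad w(T,\cdot)=g.\tag{4.5}$$

**Theorem 4.2.** There is a target game with coefficients independent of $(t,z)$ that has the following property. For every continuous $g$ that is constant outside a compact set, its value (2.2) is the viscosity solution of (4.5).

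*Proof.* *Step 1: Construction of the game.* For $|p|=1$, let $\Pi_p=I-p\otimes p$. We have $M-\Pi_pM\Pi_p=p\otimes\eta+\eta\otimes p$ for some $\eta$, and
$$\pm(p\otimes\eta+\eta\otimes p)\le\varepsilon\,\eta\otimes\eta+\varepsilon^{-1}p\otimes p.$$
Monotonicity, continuity and (4.4) thus give $F(p,M)=F(p,\Pi_pM\Pi_p)$.

Let $d=n$, and let $U$ consist of the pairs $(S,\xi)\in\mathbb R^{n\times n}\times\mathbb R^n$ with $SS^\top\le I$ and $|\xi|\le1$. Fix a unit vector $e$, a symmetric matrix $M_0$ and $\delta>0$. By uniform continuity on compact sets and linear growth, there is $\lambda>0$ such that
$$F(p,M_1-Q)\ge F(p,M_1)-\tfrac\delta2-\lambda\operatorname{Tr}Q\qquad\text{for }|p|=1,\ |M_1|\le|M_0|,\ Q\ge0.\tag{4.6}$$
Next choose $\kappa\ge0$ such that, for all unit vectors $p$,
$$(F(e,M_0)-\delta)\,e\cdot p-\kappa(1-e\cdot p)\le F\bigl(p,(e\cdot p)M_0\bigr)-\tfrac\delta2.\tag{4.7}$$
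This inequality holds near $p=e$ for every $\kappa\ge0$, and elsewhere for large $\kappa$.

To the action $a=(e,M_0,\delta)$ we assign the coefficients
$$\sigma=\sqrt{2\lambda}\,S,\qquad\mu=\bigl(F(e,M_0)-\delta-\lambda\operatorname{Tr}[SS^\top M_0]\bigr)e+\kappa(e+\xi).$$
Let $H_a$ be the corresponding minimum in the definition of $H$. For $|p|=1$,
$$H_a(p,M)=(F(e,M_0)-\delta)\,e\cdot p-\kappa(1-e\cdot p)-\lambda\operatorname{Tr}Q,$$
where $Q\ge0$ is the negative part of $\Pi_p(M-(e\cdot p)M_0)\Pi_p$.

Since $F(p,M)\ge F(p,(e\cdot p)M_0-Q)$, inequalities (4.6) and (4.7) give $H_a\le F$. Also $H_a(e,M_0)=F(e,M_0)-\delta$. The functions $H_a$ are continuous and positively homogeneous for $p\ne0$, so countably many of them have supremum $F$ there.

Index such a family by $A=\mathbb N$. The resulting game satisfies Assumptions 2.1 and 2.2, and $H=F$ for $p\ne0$.

*Step 2: $v\le w$.* Let $w$ be the solution given by Theorem A.2. Each $H_a$ is LSC, also at $p=0$, because $U$ is compact. Hence $H\le F_*$, the LSC envelope of $F$. So $w$ is a super-solution in the sense of (2.4), and Theorem 3.2 gives $v\le w$.

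*Step 3: $v\ge w$.* We show that $v$ is a super-solution of (4.5), using the argument of Barles and Georgelin [4]. Let $v-\varphi$ have a strict local minimum at $(t_0,z_0)$, with $0<t_0<T$. The function
$$v(t,z)-\varphi(t,z')+j|z-z'|^4$$
has local minima $(t_j,z_j,z_j')\to(t_0,z_0,z_0)$.

If $z_j\ne z_j'$, then $D\varphi(t_j,z_j')\ne0$. Testing $v$ with $\varphi(t,z-z_j+z_j')$ gives $\varphi_t+F(D\varphi,D^2\varphi)\le0$ at $(t_j,z_j')$.

If $z_j=z_j'$, minimality in $z'$ gives $D\varphi=0$ and $D^2\varphi\le0$ at $(t_j,z_j')$. Testing $v$ with $\varphi(t,z_j)-j|z-z_j|^4$ gives $\varphi_t\le0$ there. Moreover, $F_*(0,D^2\varphi)\le F_*(0,0)=0$.

In both cases $\varphi_t+F_*(D\varphi,D^2\varphi)\le0$ at $(t_j,z_j')$, and this passes to the limit. Theorem A.2 gives $v\ge w$ for $t>0$. Lemma 3.2(1), applied to the sublevel sets of $v$, extends the inequality to $t=0$. ∎

### 4.3. The role of the assumptions

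In both examples below, nature has a single action.

**Example 4.1 (Comparison can fail under our assumptions).** Take $U=\{0,1\}$, $dX=u\,dW$, $dY=-u\,ds$ and $g(x,y)=\arctan y$. Then
$$H(p,M)=\min\bigl(0,-p_2+\tfrac12M_{11}\bigr)\ \text{ if }p_1=0,\qquad H(p,M)=0\ \text{ otherwise}.$$
The upper envelope $H^*$ vanishes identically. Both $\arctan y$ and $v=\arctan(y-T+t)$ satisfy $w_t+H\le0\le w_t+H^*$ with terminal value $g$. So there are two bounded smooth viscosity solutions. The dual formula selects the value of the game.

**Example 4.2 (The reserve cannot be removed in general).** Write $\lambda=\arctan$ and take $g(x,y)=\lambda(y)$. For $(u,r)\in\{-1,1\}\times[0,1]$, consider
$$dX=u\,dW^1,\qquad dY=\bigl(|\lambda(X)|-ru\lambda(X)\bigr)\,ds+\lambda(Y)\,dW^2,$$
started from the origin at time $0$. At each point, the set of available pairs $(\mu,\sigma\sigma^\top)$ is convex. The set $\{y=0\}$ is discriminating, as one sees by choosing $r=1$ and $ux=|x|$. Hence $v^\circ(0,0,0)\le0$.

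Suppose that some control makes the drift vanish a.e. on $[0,T/2]$, almost surely. Then $(X,W^2)$ is a Brownian motion and $W^1=\int\operatorname{sgn}(X)\,dX$ on this interval. By Tanaka's formula, $W^1$ is determined there by $|X|$. So $\operatorname{sgn}X(T/2)$ is independent of $\mathcal F^0_{T/2}$, although it is measurable with respect to this $\sigma$-field. This is impossible.

The drift is nonnegative and $\lambda(Y)/Y$ is bounded. Variation of constants therefore gives $Y\ge0$ and $\mathbb P(Y(T/2)>0)>0$ for every control. After time $T/2$, $Y$ dominates the solution of $d\tilde Y=\lambda(\tilde Y)\,dW^2$ with the same starting point. From a positive starting point, the law of $\tilde Y(T)$ has unbounded support. Hence $v(0,0,0)=\pi/2$.

If we replace the first equation by $dX=dW^1$, none of the generators changes. But the control $u=\operatorname{sgn}X$, $r=1$ now gives $v(0,0,0)=0$. Thus, under Assumption 2.1 alone, no condition on the generators can characterize the value without reserve.

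## Appendix

### A.1. Proof of Lemma 3.2

We may assume that $K\ne\varnothing$. Extend the coefficients to $\mathcal D'=[-1,T]\times\mathbb R^n$ by freezing them at time $0$. Fix $k$ and put
$$\ell(\zeta)=1\wedge\operatorname{dist}(\zeta,K),\qquad\mathcal H\varphi=\max_{a\in A_k}\min_{u\in U}\mathcal L^{u,a}\varphi+\ell.$$

*Step 1: Piecewise smooth super-solutions that are small on $K$.* Let $\mathcal P$ be the set of bounded continuous functions $\psi\ge0$ on $\mathcal D'$ with the following property. Each point has a neighborhood on which $\psi$ is the minimum of finitely many smooth functions $\varphi$, all satisfying $\mathcal H\varphi<0$ there.

This class contains $2(T-t)$ and is closed under finite minima. So $w=\inf_{\psi\in\mathcal P}\psi$ is upper semi-continuous (USC), and $0\le w\le2(T-t)$.

We claim that $w$ is a sub-solution of $\mathcal Hw=0$. Suppose that $\varphi$ touches $w$ strictly from above at an interior point $\zeta_0$, with $\mathcal H\varphi(\zeta_0)<0$. Then $w(\zeta_0)>0$, since otherwise $\varphi$ would have a local minimum at $\zeta_0$ and $\mathcal H\varphi(\zeta_0)\ge0$.

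Choose a closed ball $B$ around $\zeta_0$ on which $\varphi>0$ and $\mathcal H\varphi<0$, and such that $\varphi>w$ on $\partial B$. By compactness and stability under minima, some $\psi\in\mathcal P$ satisfies $\psi<\varphi$ on $\partial B$. For small $\eta>0$, the function equal to $\psi\wedge(\varphi-\eta)$ on $B$ and to $\psi$ elsewhere belongs to $\mathcal P$. It is smaller than $w$ at $\zeta_0$, a contradiction.

The LSC function $\bar w=(T-t)\mathbf 1_{\mathcal D'\setminus K}$ is a super-solution of the same equation. Outside $K$ this follows from $\ell\le1$. On $K$ we have $\ell=0$, and a function touching $\bar w$ from below has a local maximum on $K$, so Definition 2.3 applies.

Theorem A.1 gives $w\le\bar w$ for $t>-1$. Hence $w=0$ on $K$.

*Step 2: A feedback rule.* Fix $\psi\in\mathcal P$. Each point of $\mathcal D$ is the center of a closed ball of radius at most $1$ on which $\psi$ is the minimum of finitely many smooth functions $\varphi$ as above. By continuity and compactness of $A_k$, we can shrink the ball so that each of these $\varphi$ has a response $\beta$, taking finitely many values, with
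$$\mathcal L^{\beta(a),a}\varphi+\ell\le0\quad\text{on the ball, for all }a\in A_k.$$
Select a locally finite sequence of such balls whose concentric open half-balls cover $\mathcal D$.

At a switching time $\theta_j$, choose the first half-ball that contains the current point, and the first associated $\varphi$ that equals $\psi$ there. Use its response until time $T$ or the exit time from the open ball, whichever comes first. Call this time $\theta_{j+1}$.

For any bounded $\alpha$ there are finitely many switches. Indeed, the coefficients are then bounded, so the state has a limit at $\sup_j\theta_j$ and meets only finitely many balls. Each step that ends before $T$ moves $(s,Z(s))$ by at least half the radius of one of them.

Now let $\alpha$ take values in $A_k$. On each step, the chosen $\varphi$ equals $\psi$ at the start and dominates $\psi$ at the end. By Itô's formula,
$$\psi(\theta_j,Z(\theta_j))+\int_\tau^{\theta_j}\ell(s,Z(s))\,ds,\qquad j\ge0,$$
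is a bounded super-martingale.

Given $\eta>0$, Step 1 provides a sequence $\psi_i\in\mathcal P$ such that the open sets $\{\psi_i<\eta\}$ cover $K$. At time $\tau$, choose the first $i$ with $\psi_i(\tau,Z(\tau))<\eta$ and use the rule for $\psi_i$. Then
$$\mathbb E\Bigl[\int_\tau^T\ell(s,Z(s))\,ds\Bigm|\mathcal F^t_\tau\Bigr]\le\eta.\tag{A.1}$$

*Step 3: Proof of (1).* Take $k=0$ and $\alpha\equiv a_*$. Start from $(t,z)\in K$, and fix $s>t$. For a constant $C_0$ that does not depend on the control, the event
$$\sup_{t\le r\le s}|Z(r)-z|\le C_0\sqrt{s-t}$$
has probability at least $3/4$. By (A.1), so does the event $\int_t^T\ell\,dr\le4\eta$.

On a path in both events, and for small $\eta$, there is $r\in[s-\sqrt\eta,s]$ with $\ell(r,Z(r))\le4\sqrt\eta$. Let $\eta\to0$. Since $K$ is closed, we obtain $z'\in K_s$ with $|z'-z|\le C_0\sqrt{s-t}$.

*Step 4: Proof of (2).* Let $h\in(0,1)$ and use the rule of Step 2 with $\eta=h^2/4$. By Kolmogorov's criterion, there is $C$, depending only on $k$, $T$ and the coefficients, such that
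$$|Z(s)-Z(r)|\le C|s-r|^{1/3}\quad\text{for all }r,s\in[\tau,T]$$
with conditional probability at least $3/4$. By (A.1), we also have $\int_\tau^T\ell\,ds\le h^2$ with conditional probability at least $3/4$. We work on the intersection of these two events.

If $s\le\tau+2h$, part (1) applied at $(\tau,Z(\tau))$ gives
$$\operatorname{dist}(Z(s),K_s)\le C(2h)^{1/3}+C_0\sqrt{2h}.$$
If $s>\tau+2h$, there is $r\in[s-2h,s-h]$ with $\ell(r,Z(r))\le h$. Some $(r',z')\in K$ then lies within distance $h$ of $(r,Z(r))$, and $s-3h\le r'\le s$. By part (1),
$$\operatorname{dist}(Z(s),K_s)\le C(2h)^{1/3}+h+C_0\sqrt{3h}.$$
Choose $h$ so that the last bound is smaller than $\delta$. Then $\tau'=T$ on an event of conditional probability at least $1/2$. ∎

### A.2. Known results on viscosity solutions

Here the viscosity inequalities are imposed for $0<t<T$. For continuous solutions they extend to $t=0$ by the usual penalization with $\varepsilon/t$.

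**Theorem A.1** (see [10, 14, 16]). Let the data of (4.1) be as in Section 4.1. If a bounded USC sub-solution lies below a bounded LSC super-solution at time $T$, then it does so for $0<t\le T$. The terminal value problem has a unique bounded continuous solution. This solution is Lipschitz in $x$, uniformly in $t$.

**Theorem A.2** ([13] for existence, [18] for comparison). Let $F$ be as in Section 4.2, and let $g$ be continuous and constant outside a compact set. Then (4.5), interpreted through the semi-continuous envelopes of $F$, has a unique bounded continuous viscosity solution $w$. Every bounded LSC super-solution that dominates $g$ at time $T$ dominates $w$ for $0<t\le T$.
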